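\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\esk}{\e^{\mathrm{skew}}}

\begin{document}
\title{A Short Proof of the Scale-invariant Boundary Harnack Principle in Inner Uniform Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J.~Lierl and L.~Saloff-Coste on the boundary Harnack principle in inner uniform domains, for local Dirichlet forms that need not be symmetric. It consists of one covering argument and one iteration. It uses no Green functions, capacities, growth lemma or Carleson estimate, and it does not use the interior Harnack inequality.
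\end{abstract}

\section*{Introduction}

Consider two positive harmonic functions $u$, $v$ in a domain $\Omega$ that vanish along the boundary near a point $\xi$. The boundary Harnack principle asserts that
\[ \frac{u(x)}{u(x')} \le A_1 \frac{v(x)}{v(x')} \]
for $x,x'$ near $\xi$. It is called \emph{scale-invariant} if the hypotheses on a ball of radius $A_0r$ about $\xi$ give the conclusion on the ball of radius $r$, with $A_0$ and $A_1$ independent of $\xi$ and $r$. In this paper these balls are taken in the inner metric of $\Omega$.

For Lipschitz domains the principle is due to Ancona (\cite{Anc78}), Dahlberg (\cite{Dah77}) and Wu (\cite{Wu78}). Aikawa (\cite{Aik01}) treated uniform domains with the box method of Bass and Burdzy (\cite{BB91}), and inner uniform domains followed in \cite{ALM03}. Gyrya and Saloff-Coste (\cite{GSC11}) carried this method to symmetric Dirichlet spaces, and Lierl and Saloff-Coste (\cite{LSC}) to non-symmetric forms with lower order terms. See \cite{BM19, Chen} for later extensions. All of these last works rest on estimates for Green functions.

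Safonov (\cite{Saf10}) and De Silva and Savin (\cite{DS20}) found proofs that avoid Green functions. They combine Harnack chains, a growth lemma, a Carleson estimate and an iteration over scales. An axiomatic version is given in \cite{Hara1}. The work closest to ours is Hara's proof for the $p$-Laplacian in Euclidean uniform domains (\cite{Hara2}). It applies De Giorgi's iteration to the functions $(u-\lambda v)^+$, and closes the iteration with a negative moment of $v$. We use the same idea. Apart from the steps needed for the nonlinearity, Hara's proof also requires the interior Harnack inequality, a logarithmic bound for the length of Harnack chains, a volume estimate for boundary layers, and a separate iteration bounding $u$ up to the boundary.

We show that these four ingredients can be dispensed with, in the full generality of \cite{LSC}. What remains has the shape of Moser's proof of the \emph{interior} Harnack inequality (\cite{Mos61}). With normalized norms over an inner ball, and a small $p>0$, we prove
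\begin{equation}\label{eq:two}
 \|u\|_p\,\|1/u\|_p \le C \qquad\text{and}\qquad \sup \frac uv \le C\,\|u\|_p\,\|1/v\|_p ,
\end{equation}
the supremum being over a smaller ball. Multiplying the second inequality by its analogue for $v/u$ and using the first gives the theorem.

The first inequality in \eqref{eq:two} does not involve the boundary condition. It is a John--Nirenberg inequality for $\log u$, of a kind known from \cite{SS91, Lin93, Buc99, Maa08}. We prove it by applying, directly to the level sets of $\log u$, the covering argument that is used for boundary layers in \cite{AS05, Hara2}. The second inequality does not involve the shape of the domain. The familiar device of raising a cutoff function to a high power gives a reverse H\"older inequality with arbitrarily small exponent, and then $(a-b)^+\le a^2/b$ gives a quadratic recursion.

The main result is Theorem \ref{thm:BHP}, which contains \cite[Theorem 4.2]{LSC}. To illustrate it in $\R^n$, let
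\[ Lf=\sum_{i,j}\partial_j(a_{i,j}\partial_i f)-\sum_i b_i\partial_i f+\sum_i\partial_i(d_if)-cf, \]
with bounded measurable coefficients, $(a_{i,j})$ uniformly elliptic, and $c\ge\operatorname{div}b$, $c\ge\operatorname{div}d$ as distributions.

\begin{theorem}\label{thm:euclid}
Let $\Omega\subset\R^n$ be inner uniform, and let $R$ be finite with $0<12R\le\operatorname{diam}\Omega$. Then the scale-invariant boundary Harnack principle holds for $L$ on all inner balls of radius $r<R$ centered on the inner boundary of $\Omega$. The constants depend only on $n$, the inner uniformity constants, the coefficients and $R$. They do not depend on $R$ when $b=c=d=0$.
\end{theorem}

Sections \ref{sec:prelim} and \ref{sec:form} describe the setting and state the standard facts that we quote. Section \ref{sec:int} proves the first inequality in \eqref{eq:two}. Section \ref{sec:BHP} proves the second one and the main theorem.

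\section{Preliminaries}\label{sec:prelim}

\subsection{The reference form}

Let $X$ be a connected, locally compact, separable metrizable space with a Radon measure $\mu$ of full support. Fix a symmetric, strongly local, regular Dirichlet form $(\hat\e,\F)$ on $L^2(X,\mu)$, with energy measure $\hat\Gamma$. We abbreviate $\hat\Gamma(f,f)$ to $\hat\Gamma(f)$ and give $\F$ the norm $(\hat\e(f,f)+\int f^2d\mu)^{1/2}$. The product rule, chain rule and Cauchy--Schwarz inequality for energy measures (\cite{FOT94}) are used freely.

For an open set $U$, let $\F_c(U)$ consist of the elements of $\F$ with compact support in $U$, and let $\F^0(U)$ be the closure of $\F\cap C_c(U)$ in $\F$. A function is in $\F_\loc(U)$ if it agrees on each compact subset of $U$ with an element of $\F$. The intrinsic distance is
\[ d(x,y)=\sup\{f(x)-f(y): f\in\F_\loc(X)\cap C(X),\ d\hat\Gamma(f)\le d\mu\}. \]
We fix an open set $Y\subset X$ and assume throughout:
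\begin{itemize}
\item[(A1)] $d$ is a finite metric that induces the topology of $X$.
\item[(A2-$Y$)] $B(x,\rho)$ is relatively compact whenever $B(x,2\rho)\subset Y$.
\end{itemize}
Under (A1), $(X,d)$ is a length space, and a locally $\ell$-Lipschitz function $\eta$ on an open set $U$ satisfies
\begin{equation}\label{eq:lip}
 \eta\in\F_\loc(U),\qquad d\hat\Gamma(\eta)\le\ell^2d\mu .
\end{equation}
See \cite{Sto10}, and also \cite{KZ12}.

\subsection{Volume doubling, Poincar\'e inequality, and Sobolev inequality}

Write $V(x,\rho)=\mu(B(x,\rho))$, and $f_B$ for the mean of $f$ over $B$. We assume that for all $B=B(x,\rho)$ with $B(x,2\rho)\subset Y$ and all $f\in\F$,
\begin{gather}
 V(x,2\rho)\le D_Y\,V(x,\rho), \tag{VD}\\
 \int_B|f-f_B|^2d\mu\le P_Y\,\rho^2\int_{B(x,2\rho)}d\hat\Gamma(f). \tag{PI}
\end{gather}
By (VD), the Lebesgue differentiation theorem holds in $Y$ (\cite[Section 3.4]{HKST}). We also need the local Sobolev inequality of \cite{SC92} and \cite[Theorem 2.6]{Stu96}.

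\begin{theorem}\label{thm:sob}
There are $q\in(2,\infty)$ and $S$, depending only on $D_Y$ and $P_Y$, such that for $B=B(x,\rho)$ with $B(x,8\rho)\subset Y$ and $f\in\F^0(B)$,
\[ \Big(\frac1{\mu(B)}\int|f|^qd\mu\Big)^{2/q}\le\frac S{\mu(B)}\Big(\rho^2\,\hat\e(f,f)+\int f^2d\mu\Big). \]
\end{theorem}

\section{The Dirichlet form $(\e,\F)$}\label{sec:form}

\subsection{Non-symmetric forms and local weak solutions}

Let $(\e,\F)$ be a local, regular Dirichlet form in the sense of \cite{MR92}, with the same domain as $\hat\e$ and with generator $L$. By the sector condition and the closed graph theorem, $\e$ is continuous on $\F\times\F$. It decomposes as
\[ \e(f,g)=\int d\Gamma(f,g)+\int fg\,d\kappa+\esk(f,g), \]
where $\Gamma$ is the energy measure of the strongly local symmetric part, $\kappa\ge0$ is the killing measure, and $\esk$ is skew-symmetric. By locality, $\e(f,\phi)$ makes sense for $f\in\F_\loc(U)$ and $\phi\in\F_c(U)$.

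If $G_\beta$ is the resolvent, then $\beta G_\beta$ is sub-Markovian and $\e(f,g)=\lim_{\beta\to\infty}\beta\int(f-\beta G_\beta f)g\,d\mu$ (\cite[Theorem I.2.13]{MR92}). This gives at once
\begin{align}
 \e(f,g)&\le0 &&\text{if } f,g\in\F \text{ are non-negative and } fg=0, \label{eq:disjoint}\\
 \e(1,\phi)&\ge0 &&\text{if } 0\le\phi\in\F_c(X). \label{eq:one}
\end{align}

\begin{definition}
A \emph{local weak solution} of $Lu=0$ in an open set $U$, or briefly a \emph{solution}, is a function $u\in\F_\loc(U)$ with $\e(u,\phi)=0$ for all $\phi\in\F_c(U)$.
\end{definition}

As in \cite{LSC}, point values of a solution are those of its continuous representative (see \cite{LSC2}). Continuity serves only to read pointwise the inequalities that we prove almost everywhere.

\subsection{Assumptions on the forms}

The following are the assumptions of \cite{LSC}. There, (i) is written in an equivalent integrated form.

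\begin{assumption}\label{as:1}
There are constants $C_1,\dots,C_5$ with these properties.
\begin{itemize}
\item[(i)] $C_1^{-1}\hat\Gamma(f)\le\Gamma(f)\le C_1\hat\Gamma(f)$ on $Y$, for $f\in\F_\loc(Y)$.
\item[(ii)] For $g\in\F_\loc(Y)$ with $g^2\in\F_c(Y)$,
\[ \int g^2d\kappa\le2\Big(\int g^2d\mu\Big)^{\frac12}\Big(C_2\int d\hat\Gamma(g)+C_3\int g^2d\mu\Big)^{\frac12}. \]
\item[(iii)] For $f\in\F_\loc(Y)$ and bounded $g\in\F_c(Y)$,
\[ |\esk(f,fg^2)|\le2\Big(\int f^2d\hat\Gamma(g)\Big)^{\frac12}\Big(C_4\int g^2d\hat\Gamma(f)+C_5\int f^2g^2d\mu\Big)^{\frac12}. \]
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:2}
There are constants $C_6,C_7$ such that, for positive $f\in\F_\loc(Y)$ with $f+1/f$ locally bounded and for bounded $g\in\F_c(Y)$,
\[ |\esk(f,g^2/f)|\le2(C_6IJ)^{\frac12}+2\big(C_7(I+J)M\big)^{\frac12}, \]
where $I=\int g^2d\hat\Gamma(\log f)$, $J=\int d\hat\Gamma(g)$ and $M=\int g^2d\mu$.
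\end{assumption}

\section{Integral estimates and inner uniformity}\label{sec:int}

\subsection{Inner uniformity}

Let $\Omega$ be a domain with $\overline\Omega\subset Y$, and put $\delta(x)=d(x,X\setminus\Omega)$. The inner distance $d_\Omega(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $\Omega$. It dominates $d$ and agrees with it locally. Let $\widetilde\Omega$ be the completion of $(\Omega,d_\Omega)$. Fix $0<c_u<1<C_u$.

\begin{definition}
A curve in $\Omega$ from $x$ to $y$ is \emph{$(c_u,C_u)$-inner uniform} if its length is at most $C_u\,d_\Omega(x,y)$ and each of its points $z$ satisfies
\[ \delta(z)\ge c_u\min\{d_\Omega(x,z),d_\Omega(z,y)\}. \]
\end{definition}

For the rest of the paper, fix $\xi\in\widetilde\Omega\setminus\Omega$ and $r>0$. Let $\bar\xi$ be the projection of $\xi$ to $\overline\Omega$, let $A_0=24C_u+31$, and set
\[ \Omega_s=\{x\in\Omega: d_\Omega(\xi,x)<sr\}\subset B(\bar\xi,sr). \]
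We assume:
\begin{itemize}
\item[(G1)] $B(\bar\xi,2A_0r)\subset Y$. In particular, $\Omega_{A_0}$ is relatively compact in $X$.
\item[(G2)] $\Omega_6\ne\Omega$.
\item[(G3)] Each pair of points of $\Omega_6$ is joined by a $(c_u,C_u)$-inner uniform curve in $\Omega$.
\end{itemize}
A constant is \emph{structural} if it depends only on $D_Y$, $P_Y$, $C_1$, $C_4$, $C_6$, $c_u$, $C_u$ and an upper bound on
\[ K=(C_2+C_3^{1/2}+C_5+C_7)\,r^2. \]
The letter $C$ denotes structural constants that may change from line to line. For $p>0$ and $s\le3$ we write
\[ \|f\|_{p,s}=\Big(\frac1{V(\bar\xi,4r)}\int_{\Omega_s}|f|^pd\mu\Big)^{1/p}. \]
This is non-decreasing in $s$. It is also non-decreasing in $p$, because the total mass is at most $1$.

Inner uniformity is used only to place $\Omega_3$ inside a John domain of comparable size. Put $T=16C_ur$, $A=16C_u+4$ and $\sigma=c_u^2/(32C_u)$. Note that $\sigma T<r$ and $3A<2A_0$.

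\begin{lemma}\label{lem:john}
There are a point $o$ and an open set $W$ with $\Omega_3\subset W\subset\Omega_A$ such that each $x\in W$ has a $1$-Lipschitz path $\gamma:[0,T]\to\Omega$ with
\[ \gamma(0)=x,\qquad\gamma(T)=o,\qquad B(\gamma(t),\sigma t)\subset W\quad(0<t\le T). \]
\end{lemma}

\begin{proof}
By (G2) there is $y\in\Omega$ with $d_\Omega(\xi,y)=5r$. For $x\in\Omega_3$ and $k\ge0$ there is a point $x_k\in\Omega_4$ with
\[ d_\Omega(x,x_k)\le2^{-k}r,\qquad\delta(x_k)\ge c_u2^{-k}r. \]
Indeed, take $x_k=x$ if this choice works, as it does for large $k$. Otherwise take a point at inner distance $2^{-k}r$ from $x$ on an inner uniform curve from $x$ to $y$. Fix $o\in\Omega_4$ with $\delta(o)\ge c_ur$.

Call a $1$-Lipschitz path $\gamma:[0,T]\to\Omega$ \emph{good} if $\gamma(T)=o$ and $\delta(\gamma(t))\ge\sigma t$ for all $t$. Let $W$ be the union of the balls $B(\gamma(t),\sigma t)$, over all good paths $\gamma$ and all $t\in(0,T]$.

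Every $x\in B(\gamma(t),\sigma t)$ is the starting point of a good path. To see this, travel from $x$ to $\gamma(t)$ during $[0,t]$ at a constant speed less than $\sigma$, and then follow $\gamma$. At a time $\tau<t$ we have $\delta>\sigma t-\sigma(t-\tau)=\sigma\tau$, as required. It also follows that $d_\Omega(x,o)\le T$, so $W\subset\Omega_A$.

It remains to show that each $x\in\Omega_3$ lies in $W$. Put $x_{-1}=o$. For $k\ge0$, let $\gamma$ run at constant speed along an inner uniform curve from $x_k$ to $x_{k-1}$ during $[2^{-k-1}T,2^{-k}T]$. The speed is at most $1$ because $d_\Omega(x_k,x_{k-1})\le8\cdot2^{-k}r$. On this piece,
\[ \delta\ge c_u^2\,2^{-k-1}r=\sigma2^{-k}T. \]
This follows from the bound at the endpoints for points within inner distance $c_u2^{-k-1}r$ of an endpoint, and from inner uniformity for the other points. Since $\gamma(t)=x$ for small $t>0$, setting $\gamma(0)=x$ gives a good path, and $x\in W$.
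\end{proof}

\subsection{Estimates for the logarithm of a solution}

In this subsection $u\ge0$ is a solution in $\Omega_{A_0}$. No boundary condition is imposed. The first lemma is Moser's logarithmic estimate.

\begin{lemma}\label{lem:log}
There is a structural constant $a_0>0$ such that, for $\epsilon>0$ and $B=B(z,\rho)$ with $\rho\le r$ and $B(z,4\rho)\subset\Omega_{A_0}$, the function $F=\log(u+\epsilon)$ satisfies
\[ \int_B|F-F_B|\,d\mu\le a_0\,\mu(B). \]
\end{lemma}

\begin{proof}
Let $g=\min\{1,(3-d(z,\cdot)/\rho)^+\}$. Replace $u$ by a non-negative element of $\F$ that agrees with it near the support of $g$, and put $f=u+\epsilon$. Let $I,J,M$ be as in Assumption \ref{as:2}. That assumption extends from $f\wedge n$ to $f$, because $f-f\wedge n$ and $g^2/(f\wedge n)-g^2/f$ tend to $0$ in $\F$. By the equation and \eqref{eq:one},
\[ 0\le\e(f,g^2/f)=-\int g^2d\Gamma(F)+2\int g\,d\Gamma(F,g)+\int g^2d\kappa+\esk(f,g^2/f). \]
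Assumptions \ref{as:1} and \ref{as:2} therefore give
\[ C_1^{-1}I\le2(C_1+C_6^{\frac12})(IJ)^{\frac12}+2\big(C_2JM+C_3M^2\big)^{\frac12}+2\big(C_7(I+J)M\big)^{\frac12}. \]
By Young's inequality, $I\le C(J+Kr^{-2}M)\le C\rho^{-2}V(z,4\rho)$. Since $g=1$ on $B(z,2\rho)$, the claim follows from (PI) and (VD).
\end{proof}

\begin{proposition}\label{prop:cross}
There is a structural $p\in(0,1]$ such that, unless $u=0$ almost everywhere on $\Omega_3$,
\[ \|u\|_{p,3}\,\|1/u\|_{p,3}\le C. \]
\end{proposition}

\begin{proof}
Take $W$ and $o$ from Lemma \ref{lem:john}, and let $B_0=B(o,\sigma T/4)$. Let $F$ be $\log(u+\epsilon)$ minus its mean over $B_0$. Put
\[ a=2D_Y^2a_0,\qquad E_k=\{x\in W:|F(x)|\ge4ka\}\quad(k\ge0). \]
We claim that
\begin{equation}\label{eq:decay}
 \mu(E_{k+1})\le C\,\mu(E_k\setminus E_{k+1}).
\end{equation}

Let $x\in E_{k+1}$ be a Lebesgue point of $F$, and let $\gamma$ be its path. Set
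\[ t_j=(1-\sigma/8)^jT,\qquad B_j=B(\gamma(t_j),\sigma t_j/4)\qquad(j\ge0). \]
The ball $B(\gamma(t_{j+1}),\sigma t_j/8)$ lies in $B_j\cap B_{j+1}$. Its fourfold dilate contains $B_j\cup B_{j+1}$ and lies in $W$. Hence $|F_{B_j}-F_{B_{j+1}}|\le a$ by Lemma \ref{lem:log} and (VD). Also $F_{B_0}=0$, and $F_{B_j}\to F(x)$ by (VD), since $d(x,\gamma(t_j))\le t_j$. So for some $j$,
\[ (4k+1)a\le|F_{B_j}|\le(4k+2)a. \]
By Lemma \ref{lem:log} and Chebyshev's inequality, $|F-F_{B_j}|\le a$ on at least half of $B_j$, and that half lies in $E_k\setminus E_{k+1}$. Write $z=\gamma(t_j)$ and $t=t_j$. As $W\subset B(z,2Ar)\subset Y$, we may use (VD) to get
\[ \mu\big(W\cap B(z,10t)\big)\le V\big(z,\min\{10t,2Ar\}\big)\le C\mu(B_j)\le C\mu\big(B(z,2t)\cap(E_k\setminus E_{k+1})\big). \]
The balls $B(z,2t)$ so obtained cover almost all of $E_{k+1}$. By the $5r$-covering lemma there is a disjoint subfamily whose fivefold dilates still do so. Summing over this subfamily proves \eqref{eq:decay}.

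From \eqref{eq:decay} we get $\mu(E_k)\le\theta^k\mu(W)$ with $\theta=C/(1+C)<1$. Choose $p\in(0,1]$ with $e^{4pa}\theta\le\theta^{1/2}$. Then
\[ \int_We^{p|F|}d\mu\le\sum_{k\ge0}e^{4pa(k+1)}\theta^k\mu(W)\le C\,V(\bar\xi,Ar)\le C\,V(\bar\xi,4r). \]
Thus $\|u\|_{p,3}\,\|1/(u+\epsilon)\|_{p,3}\le\|e^F\|_{p,3}\,\|e^{-F}\|_{p,3}\le C$. Let $\epsilon\downarrow0$ and apply monotone convergence.
\end{proof}

\section{Boundary Harnack principle}\label{sec:BHP}

\subsection{Reduction to an estimate for the quotient}

A function $f$ satisfies the \emph{weak Dirichlet boundary condition in $\Omega_6$} if it agrees with an element of $\F^0(\Omega)$ on each open set $U\subset\Omega_6$ with $d_\Omega(U,\Omega\setminus\Omega_6)>0$. This is the condition $f\in\F^0_\loc(\Omega,\Omega_6)$ of \cite{LSC}.

\begin{theorem}\label{thm:quot}
Let $p\in(0,1]$. Let $u,v\ge0$ be solutions in $\Omega_6$ with weak Dirichlet boundary condition, and suppose $\|1/v\|_{p,3}<\infty$. Then
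\[ u\le C_p\,\|u\|_{p,3}\,\|1/v\|_{p,3}\;v\qquad\text{almost everywhere on }\Omega_1, \]
where $C_p$ depends only on $p$ and on structural constants.
\end{theorem}

We prove this in Section \ref{ssec:proof}, without using (G2) or (G3).

\begin{theorem}\label{thm:BHP}
Assume \emph{(A1)}, \emph{(A2-$Y$)}, \emph{(VD)}, \emph{(PI)}, Assumptions \ref{as:1} and \ref{as:2}, and \emph{(G1)--(G3)}. There is a structural constant $A_1$ such that any two non-negative local weak solutions $u,v$ of $Lu=0$ in $\Omega_{A_0}$, with weak Dirichlet boundary condition in $\Omega_6$, satisfy
\[ u(x)\,v(x')\le A_1\,u(x')\,v(x)\qquad\text{for all }x,x'\in\Omega_1. \]
That is, $u(x)/u(x')\le A_1\,v(x)/v(x')$ whenever these quotients are defined.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite[Theorem 4.2]{LSC} the constant $A_0$ is the same, and $r<R\le R_\xi$. The definition of $R_\xi$ requires, among other things, that $B(\bar\xi,2A_0R_\xi)\subset Y$, that the inner ball of radius $A_0R_\xi$ about $\xi$ is not all of $\widetilde\Omega$, and that inner uniform curves join the points of the inner ball of radius $12R_\xi/c_u$. So (G1)--(G3) hold.
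\item The constant in \cite{LSC} may depend on $C_1,\dots,C_7$ and on a bound for $C_8R^2$, where $C_8=C_2+C_3+C_5+C_7$. These data bound $K$, since $C_3^{1/2}r^2\le C_3^{-1/2}C_8R^2$ if $C_3>0$. Hence Theorem \ref{thm:BHP} implies that result. The further dependence in \cite{LSC} on the sector constant and on Dirichlet eigenvalues is not needed.
\item For Theorem \ref{thm:euclid}, let $X=Y=\R^n$ and let $\hat\e$ be the Dirichlet integral. The form of $L$ satisfies Assumptions \ref{as:1} and \ref{as:2} (\cite[Section 2]{LSC}), with $K=0$ if $b=c=d=0$. Condition (G2) holds because $12r<\operatorname{diam}\Omega$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:BHP}]
We may assume that neither $u$ nor $v$ vanishes almost everywhere on $\Omega_3$. Take $p$ from Proposition \ref{prop:cross}. By Theorem \ref{thm:quot}, $u\le\lambda v$ and $v\le\lambda'u$ on $\Omega_1$, where
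\[ \lambda\lambda'=C_p^2\,\|u\|_{p,3}\,\|1/v\|_{p,3}\,\|v\|_{p,3}\,\|1/u\|_{p,3}. \]
By Proposition \ref{prop:cross}, this is at most a structural constant $A_1$. Therefore $u(x)v(x')\le\lambda\lambda'\,v(x)u(x')\le A_1u(x')v(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quot}}\label{ssec:proof}

In the next two lemmas, $w=f^+$, where $f$ is a solution in $\Omega_6$, of arbitrary sign, with weak Dirichlet boundary condition. The first is Caccioppoli's inequality. We take cutoff functions that are Lipschitz for $d_\Omega$, so that inner balls never have to be compared with balls of $X$.

\begin{lemma}\label{lem:cacc}
Let $\eta:\Omega\to[0,1]$ be Lipschitz for $d_\Omega$ and vanish outside $\Omega_3$. Then $\eta w\in\F^0(\Omega_4)$ and
\[ \hat\e(\eta w,\eta w)\le C\int w^2d\hat\Gamma(\eta)+Cr^{-2}\int\eta^2w^2d\mu. \]
\end{lemma}

\begin{proof}
Let $h\in\F\cap C_c(\Omega)$, and put $I=\int\eta^2d\hat\Gamma(h)$, $J=\int h^2d\hat\Gamma(\eta)$ and $M=\int\eta^2h^2d\mu$. Then $\eta h\in\F\cap C_c(\Omega_4)$ and $\hat\e(\eta h,\eta h)\le2I+2J$. In view of \eqref{eq:lip}, multiplication by $\eta$ thus extends to a bounded map $\F^0(\Omega)\to\F^0(\Omega_4)$.

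Apply Assumption \ref{as:1}(iii) to $h$ and to a bounded element of $\F_c(\Omega)$ that equals $\eta$ near the support of $h$. Since $\kappa\ge0$, we obtain
\begin{align*}
 \e(h,\eta^2h)&\ge\int\eta^2d\Gamma(h)+2\int\eta h\,d\Gamma(h,\eta)+\esk(h,h\eta^2)\\
 &\ge C_1^{-1}I-2C_1(IJ)^{\frac12}-2J^{\frac12}(C_4I+C_5M)^{\frac12}\\
 &\ge(2C_1)^{-1}I-CJ-C_5M.
\end{align*}
Consequently
\begin{equation}\label{eq:garding}
 \hat\e(\eta h,\eta h)\le4C_1\,\e(h,\eta^2h)+CJ+Cr^{-2}M.
\end{equation}
By continuity, \eqref{eq:garding} holds for all $h\in\F^0(\Omega)$.

Choose $f^\sharp\in\F^0(\Omega)$ equal to $f$ on $\Omega_4$. Then $\e(f^\sharp,\cdot)$ vanishes on $\F\cap C_c(\Omega_4)$, and hence on $\F^0(\Omega_4)$. For $h=(f^\sharp)^+\in\F^0(\Omega)$ we have $\eta h=\eta w$ and, by \eqref{eq:disjoint},
\[ \e(h,\eta^2h)=\e(f^\sharp,\eta^2h)+\e\big((f^\sharp)^-,\eta^2h\big)\le0. \]
The lemma now follows from \eqref{eq:garding}.
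\end{proof}

\begin{lemma}\label{lem:RH}
For $p\in(0,1]$ there are $m$ and $C_p$, depending only on $p$ and on structural constants, such that
\[ \|w\|_{2,s}\le C_p\,(t-s)^{-m}\,\|w\|_{p,t}\qquad(1\le s<t\le3). \]
\end{lemma}

\begin{proof}
With $q$ from Theorem \ref{thm:sob}, define $m>2$ and $\psi:\Omega\to[0,1]$ by
\[ \frac12=\Big(1-\frac1m\Big)\frac1q+\frac1{mp},\qquad\psi=\min\Big\{1,\frac{(tr-d_\Omega(\xi,\cdot))^+}{(t-s)r}\Big\}. \]
Apply Theorem \ref{thm:sob} in $B(\bar\xi,4r)$ to $\psi^mw$, and use Lemma \ref{lem:cacc} with $\eta=\psi^m$. Then apply H\"older's inequality to $\psi^{m-1}w=(\psi^mw)^{1-1/m}w^{1/m}$. This gives
\[ \|\psi^mw\|_{q,t}\le\frac{Cm}{t-s}\,\|\psi^{m-1}w\|_{2,t}\le\frac{Cm}{t-s}\,\|\psi^mw\|_{q,t}^{1-1/m}\,\|w\|_{p,t}^{1/m}. \]
The left side is finite, because $w\in L^2(\Omega_3)$. Hence $\|\psi^mw\|_{q,t}\le(Cm/(t-s))^m\|w\|_{p,t}$. Finally, $\psi=1$ on $\Omega_s$ and $q>2$.
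\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Let $m$ and $C'$ be the constants of Lemma \ref{lem:RH} for the exponent $p/2$. Put $N=\|1/v\|_{p,3}$, $b=2^{m+1}$ and
\[ \lambda=C'b^2N\,\|u\|_{2,2}. \]
We may assume $\lambda>0$, since otherwise $u=0$ on $\Omega_2$. For $k\ge0$ set
\[ s_k=1+2^{-k},\qquad w_k=\big(u-(1-2^{-k})\lambda v\big)^+,\qquad y_k=\|w_k\|_{2,s_k}. \]
Lemma \ref{lem:RH} applies to each $w_k$. Since $(\alpha-\beta)^+\le\alpha^2/\beta$ for $\alpha\ge0$ and $\beta>0$,
\[ w_{k+1}=\big(w_k-2^{-k-1}\lambda v\big)^+\le\frac{2^{k+1}}\lambda\,\frac{w_k^2}v\qquad\text{almost everywhere on }\Omega_3. \]
By the Cauchy--Schwarz inequality, $\|w_k^2/v\|_{p/2,s_k}\le N\|w_k\|_{2p,s_k}^2\le Ny_k^2$. Therefore
\[ y_{k+1}\le C'2^{(k+1)m}\,\|w_{k+1}\|_{p/2,s_k}\le\frac{C'b^{k+1}N}\lambda\,y_k^2=b^{k-1}\,\frac{y_k^2}{y_0}. \]
By induction, $y_k\le b^{-k}y_0$ for all $k$. As $\|(u-\lambda v)^+\|_{2,1}\le y_k$, we conclude that $u\le\lambda v$ almost everywhere on $\Omega_1$. One more application of Lemma \ref{lem:RH} gives $\|u\|_{2,2}\le C'\|u\|_{p/2,3}\le C'\|u\|_{p,3}$, and so $\lambda\le(C'b)^2\,\|u\|_{p,3}\,\|1/v\|_{p,3}$.
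\end{proof}

\end{document}
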